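\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,mathrsfs,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{singerthm}{Singer's Theorem in several variables}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mb}{\overline{\mathscr{M}}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Liouvillian first integrals of Newton's equations]
{Liouvillian first integrals of Newton's equations: reduction to polynomial integrals}
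\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Newton's equations $q''=-\nabla V(q)$ in $n$ degrees of freedom
admit a Liouvillian first integral independent of the energy if and only if
they admit such a first integral that is polynomial in the momenta. The
potential may be any meromorphic function on $\CC^n$ when $n\geq3$, and any
rational function when $n=2$. The quadratures may involve the energy as a
parameter. For two degrees of freedom this is a converse to Liouville's
theorem on integration by quadratures. Finally, we show by means of a
potential of Hietarinta that Liouvillian extensions cannot be replaced by
Picard-Vessiot extensions.
\end{abstract}
\maketitle
{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}

Let $\M$ be the field of meromorphic functions of $q=(q_1,\dots,q_n)\in\CC^n$
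if $n\geq3$, and the field $\CC(q_1,q_2)$ if $n=2$. Let $V\in\M$ be
nonconstant, write $\partial_i:=\partial/\partial q_i$ and $V_i:=\partial_iV$,
and number the coordinates so that $V_1\neq0$. Consider Newton's equations
\begin{equation}\label{N}\tag{N}
\begin{cases}
q_i'=p_i,\\
p_i'=-V_i(q),
\end{cases}\qquad 1\leq i\leq n.
\end{equation}
With $a\cdot b:=\sum a_ib_i$, we set
\[
K:=\M(p_1,\dots,p_n),\qquad H:=\tfrac12\,p\cdot p+V,\qquad
D:=\sum_{i=1}^n\Big(p_i\partial_i-V_i\frac{\partial}{\partial p_i}\Big).
\]
Let $\Delta$ consist of the $2n-1$ commuting derivations
\[
\partial_i-\frac{V_i}{V_1}\partial_1\quad(2\leq i\leq n),\qquad
\frac{\partial}{\partial p_i}-\frac{p_i}{V_1}\partial_1\quad(1\leq i\leq n).
\]
These are the partial derivatives along the energy levels, and $D$ is a
$K$-linear combination of them. An \emph{additional first integral} of
\eqref{N} in a $\Delta$-field extension $E$ of $K$ is an element $e\in E$ with
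$De=0$ and $\delta e\neq0$ for some $\delta\in\Delta$. We call $E$
\emph{Liouvillian} if it is the top of a finite tower starting at $K$ in which
each step adjoins an element $t$ of one of three kinds: $t$ is algebraic over
the previous field, or all $\delta t$ lie in that field, or all $\delta t/t$
do. A Liouvillian extension in the usual sense, where all $2n$ partial
derivatives are used, is Liouvillian in this sense. Our definition also allows
quadratures in which the energy is a parameter. Finally, a first integral is
\emph{polynomial in the momenta} if it is a polynomial in $p$ whose
coefficients are holomorphic on some ball in $\CC^n$.

The search for integrable potentials has traditionally been a search for
first integrals polynomial in the momenta; see the survey \cite{Hie87}. It is
natural to ask whether this search misses systems whose first integrals are
given by other explicit formulas. The general form of a Liouvillian first
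integral was found by Singer \cite{Sin92} in the plane. It was extended to any
number of variables by Aziz, Christopher, Pantazi and Walcher \cite{ACPW25}
and, by differential Galois theory, by Kumbhakar, Sahu and Srinivasan
\cite{KSS26}.

\begin{singerthm}
If a rational vector field $D$ has a Liouvillian first integral, then there
are $1$-forms $\omega\neq0$ and $\alpha$ with algebraic coefficients such that
\[
\omega(D)=0,\qquad d\omega=\alpha\wedge\omega,\qquad d\alpha=0.
\]
The function $\int\omega\exp(-\int\alpha)$ is then a first integral.
\end{singerthm}

This theorem still allows algebraic functions of the momenta, logarithms,
irrational powers, exponentials and error functions. For \eqref{N}, some of
these have been reduced to polynomials before. The passage from algebraic to
polynomial first integrals is part of the work of Bruns \cite{Bru87} on the
$n$-body problem, corrected by Poincar\'e \cite{Poi96} and extended by
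Painlev\'e \cite{Pai98}; see \cite{Jul00}. For polynomial potentials,
Maciejewski and Przybylska \cite{MP04} and Garc\'ia, Grau and Llibre
\cite{GGL10} obtained polynomial first integrals from Darboux polynomials by
time reversal. Casale \cite{Cas09} gave necessary conditions for integrability
by quadratures in terms of the variational equations along a particular
solution. In the opposite direction, Hietarinta \cite{Hie84} found that
$V=q_1/q_2$ has first integrals built from parabolic cylinder functions.

In this article we show that the reduction to polynomials holds for the whole
Liouvillian class.

\begin{maintheorem}\label{thmA}
Let $n\geq3$ and let $V$ be meromorphic on $\CC^n$. The system \eqref{N} admits
an additional first integral in a Liouvillian extension of $K$ if and only if
it admits an additional first integral polynomial in the momenta.
\end{maintheorem}

When $n=2$, the momenta of given position and energy form a conic that is not
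simply connected, and a further argument is needed.

\begin{maintheorem}\label{thmB}
Let $n=2$ and let $V$ be a rational function. The system \eqref{N} admits an
additional first integral in a Liouvillian extension of $K$ if and only if it
admits an additional first integral polynomial in the momenta.
\end{maintheorem}

By Liouville's theorem, a second first integral allows a system with two
degrees of freedom to be integrated by quadratures. Theorem~\ref{thmB} is a
converse: if the orbits on a general energy level are the level curves of a
function obtained by quadratures, then there is a second first integral
polynomial in the momenta.

Both theorems make every proof of non-existence of polynomial first integrals
a proof of non-existence of Liouvillian ones. The statement is simplest when
$V$ has no poles.

\begin{corollary}\label{cor}
Let $n\geq2$ and $V\in\CC[q]$. If \eqref{N} has an additional Liouvillian first
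integral, then it has one in $\CC[q,p]$. If $n\geq3$ and $V$ is entire, then
the same holds with a polynomial in $p$ having entire coefficients.
\end{corollary}

The proofs proceed by contradiction. If there is no additional polynomial first
integral, then the only invariant hypersurfaces algebraic in $p$ are energy
levels. This forces $\omega$ and $\alpha$ to be polynomial in $p$ on a general
level. The main difficulty is to exclude integrating factors $e^{-G}$, with $G$
polynomial in $p$, which would lead to first integrals of error function type.
They can occur on a single level (Section~\ref{sec-ex}). To exclude them we let
the energy vary over a complete algebraic curve. The $2$-form that obstructs the
existence of a polynomial first integral has no poles on this curve, so it can
be computed at infinite energy, where the motion is free.

We do not bound the degree of the polynomial first integral, so the theorems do
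not give a decision procedure. They also do not cover multivalued potentials,
or transcendental ones when $n=2$. In the last section we show that
Hietarinta's potential has no additional first integral polynomial in the
momenta. Hence Theorem~\ref{thmB} fails for Picard-Vessiot extensions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential forms on the energy levels}\label{sec-prelim}

A \emph{form} over a $\Delta$-field $E\supseteq K$ is an exterior form in the
$dq_i$ and $dp_i$, with coefficients in $E$, taken modulo $dH$. The
\emph{coefficients} of a $1$-form are its coordinates in the basis
$dq_2,\dots,dq_n,dp_1,\dots,dp_n$ dual to $\Delta$. If $Y$ is the coefficient
vector of $\omega$, then that of the Lie derivative $\Lie_D\omega$ is
\begin{equation}\label{eq-M}
DY+MY,
\end{equation}
where $M$ is a fixed matrix over $\M[p]$ with entries of degree at most one.
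The time reversal $\sigma\colon p\mapsto-p$ commutes with $d$ and satisfies
$\sigma D=-D\sigma$. A bar over a field denotes its algebraic closure. For
algebraically closed fields of characteristic zero we use topological arguments
by way of the Lefschetz principle.

\subsection{Liouvillian pairs}
A \emph{Liouvillian pair} over $E$ is a pair of $1$-forms $(\omega,\alpha)$
over $E$ with
\[
\omega\neq0,\qquad\omega(D)=0,\qquad d\omega=\alpha\wedge\omega,\qquad d\alpha=0.
\]
Its \emph{cofactor} is $k:=\alpha(D)$. By Cartan's formula,
$\Lie_D\omega=k\omega$ and $\Lie_D\alpha=dk$. For $a\in E^*$, the pair
$(a\omega,\alpha+da/a)$ is again Liouvillian. The next lemma is Singer's
theorem along the energy levels, proved by the Puiseux series method of
\cite{ACPW25}.

\begin{lemma}\label{lem-pair}
If \eqref{N} has an additional first integral $e$ in a Liouvillian extension of
$K$, then there is a Liouvillian pair over $\overline K$.
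\end{lemma}

\begin{proof}
The pair $(de,0)$ is Liouvillian. So it suffices to descend a pair from
$\overline{E(t)}$ to $\overline E$, where $t$ is transcendental over $E$ and
$dt=\theta$ or $dt=t\theta$ for a closed form $\theta$ over $E$. Expand in
Puiseux series in $1/t$ over $\overline E$, and note that $d$ does not increase
the degree in $t$. After multiplying $\omega$ by a power of $t$, we may assume
that it has degree $0$, with leading coefficient $\omega_0$.

If $\alpha$ has degree at most $0$, then the terms of degree $0$ form a
Liouvillian pair. Otherwise let $t^r\alpha_r$, $r>0$, be the leading term of
$\alpha$. Then $\alpha_r\wedge\omega_0=0$, so $\alpha_r(D)=0$. The equation
$d\alpha=0$ shows that $(\alpha_r,0)$ or $(\alpha_r,-r\theta)$ is a Liouvillian
pair.
\end{proof}

\subsection{The quadric of momenta}
The element $H$ is a $\Delta$-constant, and we write $h$ for it when it plays
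this role. Inside $\overline K$, put
\[
C:=\overline{\CC(h)},\qquad \F:=\Mb\,C,\qquad L:=\overline{\F},\qquad
R:=\F[p],\qquad R_L:=L[p].
\]
The $\partial_i$ act on $L$ with $h$ held fixed, and their field of constants
is $C$. The ring $R$ is the coordinate ring of the smooth affine quadric
\[
Q\colon\ p\cdot p=2(h-V)
\]
over $\F$. A form $\gamma=\sum\gamma_idq_i$ with $\gamma_i\in L$ is called
\emph{basic}, and then $\gamma(D)=\gamma\cdot p$. Reducing a form modulo the
$dq_i$ restricts it to $Q$, and we write $d_Q$ for the differential on $Q$.
A basis of the harmonic polynomials in $p$ is a basis of $R$ over $\F$ and of
$\Mb[p]$ over $\Mb[h]$. We filter $R$ by the degree in $p$.

Suppose that $n\geq3$. The associated graded ring $\F[p]/(p\cdot p)$ is a
domain, and likewise over $L$. Thus degrees add, and the units of $R_L$ lie in
$L$. The quadric is geometrically simply connected. The ring $R$ is factorial,
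because the Picard group of the projective closure of $Q$ is generated by the
hyperplane section. For $n=3$ this uses that the discriminant, a multiple of
$h-V$, is not a square in $\F$. Indeed $V\notin\CC$, so $\F$ is unramified over
$\Mb(h)$ at $h=V$.

Suppose that $n=2$. We use the coordinates
\[
x:=\frac{q_1+\sqrt{-1}\,q_2}{\sqrt2},\qquad
y:=\frac{q_1-\sqrt{-1}\,q_2}{\sqrt2},\qquad u:=Dx,\qquad z:=Dy,
\]
and put $\lambda:=h-V$. Then $uz=\lambda$, so $R=\F[z,z^{-1}]$ is again
factorial, and
\begin{equation}\label{eq-Dz}
D(az^j)=a_yz^{j+1}+(\lambda a_x+j\lambda_xa)z^{j-1}\qquad(a\in L,\ j\in\mathbb Z).
\end{equation}
Every statement has a mirror image, obtained by exchanging $(x,z)$ with $(y,u)$.

\begin{lemma}\label{lem-dec}
Let $\beta$ be a closed basic form over $\F$, and let $\eta$ be a $1$-form with
coefficients in $R$ such that $d\eta=\beta\wedge\eta$. Then
\[
\eta=dF-F\beta+\nu\frac{dz}{z}+\gamma,
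\]
where $F\in R$ has no harmonic component of degree $0$, $\nu\in\F$ satisfies
$d\nu=\nu\beta$, and $\gamma$ is a basic form over $\F$ with
$d\gamma=\beta\wedge\gamma$. For $n\geq3$ the term in $\nu$ is absent.
\end{lemma}

\begin{proof}
The restriction of $\eta$ to $Q$ is closed. The first de Rham cohomology of $Q$
is zero for $n\geq3$ and is spanned by $dz/z$ for $n=2$. This gives the formula
with $\gamma=\sum\gamma_idq_i$ and $\gamma_i\in R$. The operator
$d-\beta\wedge$ kills $\eta$ and $dF-F\beta$, hence also
$\nu\,dz/z+\gamma$. Taking the terms with one factor $dq_i$, we get
$d_Q\gamma_i=(\partial_i\nu-\beta_i\nu)\,dz/z$. Both sides vanish, since $dz/z$
is not exact, and the remaining assertions follow.
\end{proof}

\subsection{Two lemmas on linear equations}
The first lemma is a standard fact about twisted de Rham cohomology. The
argument is of the kind used in \cite{DS93,CP14}.

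\begin{lemma}\label{lem-exact}
Let $E$ be the function field of a variety over an algebraically closed field
$\kappa$ of characteristic zero. Let $G\in E\setminus\kappa$, and let $\omega$
be a rational $1$-form with $d\omega=dG\wedge\omega$. Then
\[
\omega=dF-F\,dG+b\,dG
\]
with $F,b\in E$ and $b$ algebraic over $\kappa(G)$. If $b\in\kappa(G)$, then we
may take $b=\sum c_i/(G-t_i)$ with $c_i\in\kappa^*$ and distinct
$t_i\in\kappa$, the sum being possibly empty.
\end{lemma}

\begin{proof}
We may assume that $\kappa=\CC$, that $\omega$ is regular, and that $G$ is a
locally trivial fibration of a smooth affine variety over a Zariski open subset
of $\CC$. Let $\Gamma_t$ be a continuous family of $1$-cycles in the fibres.
Since $e^{-G}\omega$ is closed, $\int_{\Gamma_t}\omega=ce^t$ for a constant
$c$. Periods of algebraic forms have polynomial growth in sectors at infinity,
by the regularity of the Gauss-Manin connection \cite{Del70}. Hence $c=0$.

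By the comparison of algebraic de Rham and singular cohomology \cite{Gro66},
$\omega$ is exact on the generic fibre. This gives the formula for some
$F,b\in E$. The equation $d\omega=dG\wedge\omega$ then reads $db\wedge dG=0$.
Finally, adding $B(G)$ to $F$ subtracts $B'(G)-B(G)$ from $b$, and in this way
one removes the polynomial part and the multiple poles of $b$.
\end{proof}

\begin{lemma}\label{lem-killing}
Let $\nabla_1,\dots,\nabla_n$ be commuting linear operators on a complex vector
space, and let $F$ be a homogeneous polynomial of degree $r$ in $p$ with
coefficients in that space. There is an $N=N(n,r)$ with the following
properties.
\begin{enumerate}[(i)]
\item If $\sum p_i\nabla_iF=B$, then all $N$-th order derivatives of the
coefficients of $F$ are complex linear combinations of derivatives of the
coefficients of $B$.
\item If $n\geq3$, $F$ is harmonic and $\sum p_i\nabla_iF\equiv0\pmod{p\cdot p}$,
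then all $N$-th order derivatives of the coefficients of $F$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Each homogeneous system presents a finitely generated module over
$\CC[\nabla_1,\dots,\nabla_n]$. For $\xi\in\CC^n\setminus\{0\}$, multiplication
by $\xi\cdot p$ is injective on $\CC[p]$, and also on $\CC[p]/(p\cdot p)$ if
$n\geq3$. So the module is supported at the origin, and is killed by a power of
$(\nabla_1,\dots,\nabla_n)$.
\end{proof}

This proves one direction of both theorems. The homogeneous components of a
first integral $\Phi=\sum\Phi_j$ polynomial in the momenta satisfy
\begin{equation}\label{eq-rec}
\sum_ip_i\partial_i\Phi_j=\sum_iV_i\,\frac{\partial\Phi_{j+2}}{\partial p_i}.
\end{equation}
By Lemma~\ref{lem-killing}(i) and descending induction on $j$, the coefficients
of $\Phi$ are obtained from $V$ by differentiations, ring operations and
integrations of closed forms. Hence $\Phi$ is Liouvillian, even in the usual
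sense. Its coefficients are polynomials if $V$ is a polynomial, and entire if
$V$ is entire. Thus Corollary~\ref{cor} follows from Theorems~\ref{thmA}
and~\ref{thmB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant hypersurfaces and closed forms}\label{sec-inv}

In Sections~\ref{sec-inv}--\ref{sec-proof} we make the standing assumption
\begin{equation}\label{star}\tag{$*$}
\text{\eqref{N} has no additional first integral polynomial in the momenta.}
\end{equation}
Any finite extension of $\M$ embeds into the meromorphic functions on a small
ball. So \eqref{star} applies to polynomials whose coefficients are built from
$\Mb$ by integrals and exponentials of integrals.

\subsection{Darboux polynomials}
We begin with free motion, whose derivation is $D_0:=\sum p_i\partial_i$. The
next lemma is where we use that $V$ is single-valued on all of $\CC^n$.

\begin{lemma}\label{lem-free}
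Let $\N=\M$, or let $n=2$ and $\N=\overline{\CC(x)}(y)$. If $F\in\N[p]$ is
nonzero and homogeneous and $D_0F=(\ell\cdot p)F$ with $\ell\in\N^n$, then the
form $\ell\cdot dq$ is closed.
\end{lemma}

\begin{proof}
Let $\N=\M$. Multiplying $F$ by an element of $\M^*$ changes $\ell\cdot dq$ by
a closed form. So we may assume that the coefficients of $F$ are entire and
have no common divisor. No component of the divisor of $F$ in
$\CC^n\times\mathbb P^{n-1}$ then lies over the poles of $\ell$, so each
component is invariant under free motion. The divisor is therefore the
pull-back of an analytic divisor on the space of affine lines in $\CC^n$.

This space is the complement of a subvariety of codimension two in the
Grassmannian of lines in $\mathbb P^n$. By the theorems of Remmert-Stein and
Chow, the divisor is algebraic. It is thus cut out by a homogeneous polynomial
$F_0$ in the Pl\"ucker coordinates $p_i$ and $q_ip_j-q_jp_i$. Hence
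$F=a(q)F_0$. As $D_0F_0=0$, we get $\ell\cdot dq=da/a$.

Let $\N=\overline{\CC(x)}(y)$. We may assume that $F$ is irreducible. Applying
the first part to its norm, we see that $F$ divides $\Phi(z,u,xz-yu)$ for an
irreducible homogeneous complex polynomial $\Phi$. If $\Phi$ is not a multiple
of its second variable, then $\Phi(z,1,xz-y)$ arises from an irreducible
complex polynomial by an affine change of variables over $\overline{\CC(x)}$.
So it is irreducible in $\overline{\CC(x)}[z,y]$. By Gauss's lemma,
$F=a\,\Phi(z,u,xz-yu)$ with $a\in\N$ in either case, and we conclude as before.
\end{proof}

The following use of time reversal is that of \cite{MP04}.

\begin{lemma}\label{lem-darboux}
If an irreducible polynomial $f\in\Mb[p]$ divides $Df$, then $f$ is an associate
of $H-c$ for some $c\in\CC$.
\end{lemma}

\begin{proof}
The norm $F\in\M[p]$ of $f$ satisfies $DF=(\ell\cdot p+k_0)F$ with
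$\ell_i,k_0\in\M$. By Lemma~\ref{lem-free}, applied to the top homogeneous part
of $F$, the form $\ell\cdot dq$ is closed. Since
$D(\sigma F)=(\ell\cdot p-k_0)\sigma F$, the function
$\exp(-2\int\ell\cdot dq)\,F\,\sigma F$ is a first integral polynomial in the
momenta. By \eqref{star} it is a function of $H$, hence a polynomial in $H$
with complex coefficients. Each $H-c$ is irreducible in $\Mb[p]$, and the lemma
follows.
\end{proof}

Call a valuation $\ord$ of $\overline K$ \emph{transversal} if it extends the
$f$-adic valuation of $\Mb(p)$, with $\ord f=1$, for an irreducible
$f\in\Mb[p]$ that is not an associate of any $H-c$. The prime divisors of $R$
and of $R_L$ give transversal valuations. For $n=2$ so do $f=z$ and $f=u$; in
particular $V_x\neq0$ and $V_y\neq0$.

\begin{lemma}\label{lem-ord}
Let $\ord$ be transversal. If $a\in\overline K^*$ and $\ord a\neq0$, then
$\ord Da=\ord a-1$. If $\ord a=0$, then $\ord Da>-1$. Consequently:
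\begin{enumerate}[(i)]
\item If $DY=AY+B$, where the matrix $A$ and the vector $B$ are integral, then
$Y$ is integral. If moreover $B=0$ and all entries of $Y$ have positive order,
then $Y=0$.
\item If $k$ is integral, then no element $Da-ka$ has order $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $a$ as a Puiseux series in $f$. The derivation $D$ preserves the
completed local ring at $f$ and its unramified extensions, and $Df$ is a unit
by Lemma~\ref{lem-darboux}. This gives the first two assertions. For (i),
consider an entry of $Y$ of least order. For (ii), $Da-ka$ has order less than
$-1$ if $\ord a<0$, and greater than $-1$ otherwise.
\end{proof}

\subsection{Removal of algebraic extensions}

\begin{proposition}\label{prop-descent}
Let $\omega\neq0$ be a $1$-form over $\overline K$ with $\Lie_D\omega=k\omega$
for some $k\in\overline K$. Then $\omega$ is proportional to a form with
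coefficients in $R$. If $k=0$, then $\omega$ itself has coefficients in $R$.
\end{proposition}

\begin{proof}
Let $Y$ be the coefficient vector of $\omega$. Let $K_1$ be generated over
$\Mb(p)$ by the entries of $Y$ if $k=0$, and by their ratios otherwise. We
claim that $K_1$ is unramified at every transversal valuation. Let $\tau$ lie
in the inertia group.

If $k=0$, then $Y$ is integral by \eqref{eq-M} and Lemma~\ref{lem-ord}(i). The
vector $\tau Y-Y$ has positive order and solves the same linear system, so it
is zero. In general, rescale $\omega$ so that $Y$ is integral and some $Y_i$
equals $1$. The new $k$ is $(MY)_i$, which is integral. The vector
$Z:=\tau Y-Y$ has positive order and satisfies
\[
DZ=-MZ+(\tau k)Z+(MZ)_iY.
\]
So again $Z=0$, which proves the claim.

By purity of the branch locus, $K_1$ defines an \'etale cover of
$\mathbb A^n\setminus H^{-1}(S)$ over $\Mb$, for a finite set $S\subset\CC$.
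The map
\[
H\colon\mathbb A^n\setminus H^{-1}(S)\longrightarrow\mathbb A^1\setminus S
\]
is an isomorphism on fundamental groups. Indeed, it is a locally trivial
fibration with connected fibres away from the value $V\notin S$, and the
preimage of a small disc about $V$ is contractible. Covers of the line branched
only over $S\cup\{\infty\}$ are defined over $\CC$. Therefore
$K_1\subseteq\Mb(p)\,C=\Frac R$. If $k=0$, we have also seen that $Y$ is
integral at every prime divisor of $R$.
\end{proof}

\subsection{Closed forms}
Let $n=2$, and let $P$ be a place of $\F$ over $\Mb$ lying above $h=V$. Then
$\lambda$ is a uniformizer at $P$. The derivations $\partial_x$ and $\partial_y$
preserve the valuation ring and increase the order of a pole by exactly one.
The conic $uz=\lambda$ degenerates at $P$ into two lines, which define two
transversal valuations of $\Frac R$. We call them the \emph{branches} over
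$P$. They have $(\ord z,\ord u)=(1,0)$ and $(0,1)$. An element
$c_0+\sum_{j\geq1}(c_jz^j+c_j'u^j)$ of $R$ is integral at both branches if and
only if all its coefficients are integral at $P$.

\begin{lemma}\label{lem-residue}
Let $n=2$, and let $\eta=dF+\nu\,dz/z+\gamma$ be a closed form as in
Lemma~\ref{lem-dec}, with $\beta=0$. If $\eta(D)$ is integral at both branches
over $P$, then $\nu=0$.
\end{lemma}

\begin{proof}
Write $F=\sum_{j\geq1}(a_jz^j+b_ju^j)$ and
$\gamma=\gamma_1dx+\gamma_2dy$. By \eqref{eq-Dz}, the coefficient of $z^{j+1}$
in $\eta(D)$, for $j\geq1$, is $\partial_ya_j$ plus an integral combination of
$a_{j+2}$ and $\partial_xa_{j+2}$. By descending induction, all $a_j$ are
integral at $P$, and by symmetry so are all $b_j$.

Since $Dz/z=\lambda_xu/\lambda$, the coefficients of $z$ and of $u$ in
$\eta(D)$ now show that $\gamma_2$ and $\gamma_1+\nu\lambda_x/\lambda$ are
integral. Here $\nu$ is a constant and $\partial_y\gamma_1=\partial_x\gamma_2$.
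Hence $\nu\,\partial_y(\lambda_x/\lambda)$ is integral, and so $\nu=0$.
\end{proof}

\begin{proposition}\label{prop-closed}
If $\eta$ is a closed $1$-form over $\overline K$ with $\eta(D)=0$, then
$\eta=0$.
\end{proposition}

\begin{proof}
Suppose that $\eta\neq0$. As $\Lie_D\eta=0$, its coefficients lie in $R$ by
Proposition~\ref{prop-descent}. Expand $\eta$ in a basis of the field of
constants $C$ over $\CC(h)$. Each component is a closed form over $\Mb(p)$
that vanishes on $D$, so we may assume that $\eta$ is defined over $\Mb(p)$.
By Lemma~\ref{lem-ord}(i), its poles lie on levels $H=c$. After multiplying by
a polynomial in the constant $h$, we may assume that its coefficients lie in
$\Mb[p]$.

By Lemmas~\ref{lem-dec} and~\ref{lem-residue}, $\eta=dF+\gamma$ with $F\in R$
and $\gamma$ closed and basic. Let
$J_{ab}:=p_a\,\partial/\partial p_b-p_b\,\partial/\partial p_a$. Then
$J_{ab}F=\eta(J_{ab})\in\Mb[p]$. The operator $\sum_{a<b}J_{ab}^2$ multiplies
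harmonic polynomials of degree $j$ by $-j(j+n-2)$, and $F$ has no component of
degree $0$. Hence $F\in\Mb[p]$.

From $\gamma\cdot p=-DF$ we get $\gamma=\sum_jh^j\gamma^{(j)}$, a finite sum in
which the $\gamma^{(j)}$ are closed basic forms over $\Mb$. Now
\[
\Phi:=F+\sum_jH^j\int\gamma^{(j)}
\]
is polynomial in the momenta and satisfies $d\Phi\equiv\eta\pmod{dH}$. So it is
an additional first integral, contrary to \eqref{star}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integrating factors}\label{sec-factor}

We say that a $1$-form is \emph{primitive} at a valuation if its coefficients
are integral and one of them is a unit. Suppose that the valuation ring
contains $\M[p]$ and is stable under $D$. If $\omega$ is primitive there and
$\Lie_D\omega=k\omega$, then $k$ is integral, by \eqref{eq-M}.

\begin{proposition}\label{prop-normal}
If there is a Liouvillian pair over $\overline K$, then there is one, say
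$(\omega,\alpha)$, such that $\omega$ has coefficients in $R$ and
\begin{equation}\label{eq-normal}
\alpha=dG+\beta,\qquad k=\ell\cdot p+k_0.
\end{equation}
Here $G\in R$, $\beta$ is a closed basic form over $\F$, and
$\ell_1,\dots,\ell_n,k_0\in\F$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-descent} and the factoriality of $R$, we may assume
that $\omega$ has coprime coefficients in $R$. Replacing $\alpha$ by the
average of its conjugates, we may assume that it is defined over $\Frac R$.
Since $\omega$ is primitive at every prime divisor of $R$, we have $k\in R$.
The equation $\Lie_D\alpha=dk$ and Lemma~\ref{lem-ord}(i) then show that
$\alpha$ has coefficients in $R$.

For $n\geq3$, Lemma~\ref{lem-dec} gives $\alpha=dG+\beta$. For $n=2$, fix a
place $P$ above $h=V$, and multiply $\omega$ by a unit $az^j$ of $R$ so that it
is primitive at both branches over $P$. Then $k$ is integral at both branches.
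By Lemma~\ref{lem-residue}, $\alpha$ has no term in $dz/z$.

Finally, $kY=DY+MY$, and the operator $D+M$ raises degrees by at most one.
Hence $\deg k\leq1$. For $n=2$, one applies this separately to the highest and
the lowest powers of $z$.
\end{proof}

We fix such a pair for the rest of this section and the next, and put
\[
\Theta:=d(\ell\cdot dq).
\]
Multiplying $\omega$ by $a\in\F^*$ adds $da/a$ to $\ell\cdot dq$, and so leaves
$\Theta$ unchanged. The following proposition is the main step.

\begin{proposition}\label{prop-theta}
The form $\Theta$ is independent of the energy, that is, it is a combination of
the $dq_i\wedge dq_j$ over $\Mb$. If it is defined over one of the fields $\N$
of Lemma~\ref{lem-free}, then $\Theta=0$.
\end{proposition}

\begin{proof}
Let $P$ be a place of $\F$ over $\Mb$. Its valuation ring $O_P$ is a
localization of $\Mb\otimes_\CC A$, where $A$ is the integral closure in $C$ of
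$\CC[h]$ or of $\CC[1/h]$. So $O_P$ is stable under the $\partial_i$. We show
that $\ell$ becomes integral at $P$ when $\omega$ is multiplied by a suitable
element of $\F^*$. It follows that $\Theta$ is integral at every place, and
hence is defined over $\Mb$.

\emph{Case} 1: $h$ is finite at $P$, and $P$ is not above $h=V$ if $n=2$. The
reduction of $Q$ at $P$ is then an integral variety. It defines a valuation of
$\Frac R$, namely the least order at $P$ of the harmonic coefficients, and the
ring of this valuation is stable under $D$. Multiply $\omega$ by an element of
$\F^*$ so that it is primitive. Then $k$ is integral, and so is $\ell$.

\emph{Case} 2: $n=2$ and $P$ is above $h=V$. Choose $a\in\F^*$ and $j$ so that
$az^j\omega$ is primitive at both branches over $P$. Its cofactor is integral
at both. Lemma~\ref{lem-residue}, applied to $\alpha+da/a+j\,dz/z$, gives $j=0$.
So the cofactor of $a\omega$ has integral coefficients.

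\emph{Case} 3: $h$ has a pole at $P$. Put $s:=\sqrt h\in C$ and $p=s\tilde p$.
Then
\[
\tilde p\cdot\tilde p=2-\frac{2V}{s^2},\qquad
\frac1sD=\sum_i\Big(\tilde p_i\partial_i
-\frac{V_i}{s^2}\frac{\partial}{\partial\tilde p_i}\Big).
\]
Consider the module over $O_P[\tilde p]$ generated by the $dq_i$ and
$d\tilde p_i$, subject to $\tilde p\cdot d\tilde p+s^{-2}dV=0$. It is
projective, because $\tilde p\cdot\tilde p$ is a unit, and it is stable under
the Lie derivative along $D/s$. Its reduction at $P$ consists of the $1$-forms
in $q$ and $\tilde p$ on the quadric $\tilde p\cdot\tilde p=2$, and $D/s$
reduces to $D_0=\sum\tilde p_i\partial_i$.

Multiply $\omega$ by an element of $\F^*$ so that it lies in this module and
has nonzero reduction $\bar\omega$. Then $k/s=\ell\cdot\tilde p+k_0/s$ is
integral, and so is $\ell$. This proves the first assertion.

For the second assertion we stay in Case 3. We have
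$\Lie_{D_0}\bar\omega=\bar k\bar\omega$, where
$\bar k=\bar\ell\cdot\tilde p+\bar k_0$ has coefficients in $\Mb$ and
$d(\bar\ell\cdot dq)=\Theta$. The derivation $D_0$ commutes with the
$\partial_i$, and its bracket with a rotation $J_{ab}$ is a combination of the
$\partial_i$. Let $F$ be a nonzero $\bar\omega(\partial_i)$ if there is one, and
a nonzero $\bar\omega(J_{ab})$ otherwise. In both cases $D_0F=\bar kF$.

The product $F\,\sigma F$ is even, so it is the restriction to the quadric of a
homogeneous polynomial $\Phi\in\Mb[\tilde p]$. By homogeneity,
$D_0\Phi=2(\bar\ell\cdot\tilde p)\Phi$ holds identically. Take the norm of
$\Phi$ from a finite extension of $\N$, of degree $m$ say, that contains its
coefficients. Lemma~\ref{lem-free} shows that the trace of $\bar\ell\cdot dq$
is closed. As $\Theta$ is defined over $\N$, this says that $m\Theta=0$.
\end{proof}

\begin{lemma}\label{lem-G}
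The integrating factor depends on the momenta: $G\notin\F$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then we may take $G=0$ and $\alpha=\beta$. It suffices to
show that $\beta=da/a$ for some $a\in L^*$, since $\omega/a$ is then closed,
contrary to Proposition~\ref{prop-closed}.

Write $\omega=dF-F\beta+\nu\,dz/z+\gamma$ as in Lemma~\ref{lem-dec}. If
$\nu\neq0$, take $a=\nu$. So let $\nu=0$. Then $F\neq0$, because a nonzero basic
form does not vanish on $D$, and
\begin{equation}\label{eq-Fbeta}
DF-(\beta\cdot p)F+\gamma\cdot p=0.
\end{equation}
The operators $\nabla_i:=\partial_i-\beta_i$ commute, since $\beta$ is closed.

Let $n\geq3$, and let $F_r$, $r\geq1$, be the top harmonic component of $F$.
The terms of degree $r+1$ in \eqref{eq-Fbeta} give
$\sum p_i\nabla_iF_r\equiv0\pmod{p\cdot p}$. By Lemma~\ref{lem-killing}(ii),
some nonzero iterated $\nabla$-derivative $a$ of a coefficient of $F_r$ is
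killed by all the $\nabla_i$. Then $\beta=da/a$.

Let $n=2$. Write $\beta=\beta_1dx+\beta_2dy$ and
$\gamma=\gamma_1dx+\gamma_2dy$, and let $az^j$, $j\neq0$, be the term of $F$
with the largest exponent. We claim that $\beta_2$ is a logarithmic derivative
with respect to $y$. If $j\geq1$ or $\gamma=0$, then the coefficient of
$z^{j+1}$ in \eqref{eq-Fbeta} gives $a_y=\beta_2a$. Otherwise the coefficient of
$z$ gives $\gamma_2=0$. Then $\gamma_1\neq0$, and $d\gamma=\beta\wedge\gamma$
gives $\partial_y\gamma_1=\beta_2\gamma_1$.

By the claim and its mirror image, $\beta_2=b_y/b$ and $\beta_1=c_x/c$ for some
$b,c\in\F^*$. Thus $\beta-db/b=\theta\,dx$ with
$\theta=\partial_x\log(c/b)$, and $\theta_y=0$ because $\beta$ is closed. Now
$c/b$ is an algebraic function of $x$ and $y$ over $C$. Giving $y$ a general
constant value, we get $\theta=\varphi_x/\varphi$ with $\varphi$ algebraic over
$C(x)$. Hence $\beta=d(b\varphi)/(b\varphi)$.
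\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First integrals in Liouvillian extensions}\label{sec-proof}

Suppose that \eqref{N} has an additional first integral in a Liouvillian
extension of $K$, and that \eqref{star} holds. Lemma~\ref{lem-pair} and
Proposition~\ref{prop-normal} give a pair $(\omega,\alpha)$ as in
Section~\ref{sec-factor}, and $G\notin\F$ by Lemma~\ref{lem-G}. We derive a
contradiction.

\subsection{Proof of Theorem~\ref{thmA}}
Let $n\geq3$. By L\"uroth's theorem, the algebraic closure of $L(G)$ in
$\Frac R_L$ has the form $L(g)$. Write $G=A(g)$ with $A\in L(T)$. If $A$ had two
distinct poles, then a M\"obius transform of $g$ would have neither zeros nor
poles on the quadric, and would be a nonconstant unit of $R_L$. So we may assume
that $A$ is a polynomial, and then $g\in R_L$. Let $r:=\deg A$.

\emph{Case} 1: $r=1$. Apply Lemma~\ref{lem-exact} to the quadric over $L$. The
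restriction of $\omega$ to it is
\[
d_QF-F\,d_QG+\sum_i\frac{c_i}{G-t_i}\,d_QG.
\]
Since $G-t_i$ is not a unit, it vanishes along some prime divisor, say to order
$m$. Multiply by the formal series $e^{-(G-t_i)}$ and take residues along this
divisor. As $\omega$ is regular, we get $mc_i=0$. So the sum is empty.

It follows that $\omega-(dF-F\alpha)=\sum a_i\,dq_i$ with
$a_i\in\Frac R_L$. This form is killed by $d-\alpha\wedge$, and so
$d_Qa_i=a_i\,d_QG$. A nonzero solution $a_i$ would have neither zeros nor poles
on the quadric. It would then lie in $L$, forcing $d_QG=0$. Hence all $a_i$
vanish. Thus $\omega/F=dF/F-\alpha$ is closed, contrary to
Proposition~\ref{prop-closed}.

\emph{Case} 2: $r\geq2$. After an affine change of $g$ over $L$, we have
$A=T^r+a_2T^{r-2}+\dots+a_r$. Since $k=DG+\beta\cdot p$,
\begin{equation}\label{eq-Ag}
A'(g)\,Dg=k-\beta\cdot p-\sum_{j=2}^r(Da_j)\,g^{r-j}.
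\end{equation}
Proposition~\ref{prop-closed}, applied to $dg$, gives $Dg\neq0$. The right side
of \eqref{eq-Ag} has degree at most $(r-2)\deg g+1$. Therefore
$\deg g+\deg Dg\leq1$, that is,
\[
g=\xi\cdot p+g_0,\qquad \varphi:=Dg\in L,
\]
with $\xi\in L^n\setminus\{0\}$ and $g_0\in L$. Separating the even and odd
parts in $p$, we get $D(\xi\cdot p)=\varphi$. Hence
$\sum p_ip_j\partial_i\xi_j=\rho\,p\cdot p$ for some $\rho$. By
Lemma~\ref{lem-killing}(ii), $\rho$ and the $\xi_j$ lie in $C[q]$. So
\[
\varphi=2\rho(h-V)-\sum_i\xi_iV_i\in\M\,C.
\]

We claim that $\varphi\,\xi\cdot dq$ is closed. If $r\geq3$, the terms of degree
$r-1$ in \eqref{eq-Ag} give $r\varphi\,\xi\cdot dq=-da_2$. If $r=2$, then
\eqref{eq-Ag} gives
\[
\ell\cdot dq=2\varphi\,\xi\cdot dq+\beta+da_2,\qquad\text{so}\qquad
\Theta=2\,d(\varphi\,\xi\cdot dq).
\]
By the first part of Proposition~\ref{prop-theta}, $\Theta$ is defined over
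$\M\,C\cap\Mb=\M$. By the second part, $\Theta=0$. This proves the claim.

The form
\[
\eta:=d\big((\xi\cdot p)^2\big)-2\varphi\,\xi\cdot dq
\]
is therefore closed. It satisfies $\eta(D)=0$, and its restriction to the
quadric is nonzero. This contradicts Proposition~\ref{prop-closed}.\qed

\subsection{Proof of Theorem~\ref{thmB}}
Let $n=2$. The energy levels now have dimension three, which restricts the
possible pairs.

\begin{lemma}\label{lem-two}
Let $(\omega',\alpha')$ be another Liouvillian pair over $\Frac R$, with
$\alpha'=dG'+\beta'$, $G'\in R$ and $\beta'$ basic. Then, for one choice of
sign, $G'\pm G\in\F$ and $\alpha'\pm\alpha=df/f$ with $f\in\F^*$.
\end{lemma}

\begin{proof}
If $\omega'=f\omega$, put $\eta:=\alpha'-\alpha-df/f$. Then
$\eta\wedge\omega=0$. Otherwise $\omega\wedge\omega'=f\Omega$ with $f\neq0$,
where $\Omega:=\sum dq_i\wedge dp_i$ is closed and spans the $2$-forms whose
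contraction with $D$ is zero. Differentiating, we see that
$\eta:=\alpha'+\alpha-df/f$ satisfies $\eta\wedge\Omega=0$.

In both cases $\eta$ is closed and $\eta(D)=0$. So $\eta=0$ by
Proposition~\ref{prop-closed}. On the conic this gives $d_Q(G'\pm G)=d_Qf/f$. An
exact form has no residues, so $f\in\F$ and $G'\pm G\in\F$.
\end{proof}

\emph{Step} 1: $\Theta=0$. By symmetry we may assume that the term of $G$ with
the largest exponent is $az^j$ with $j\geq1$. Since $DG=k-\beta\cdot p$ has
degree at most one in $z$, \eqref{eq-Dz} gives $a_y=0$. The kernel of
$\partial_y$ in $\F$ is $\overline{\CC(x)}\,C$. So $a$ is fixed by each
$\tau\in\mathrm{Gal}(\Mb/\N)$, where $\N:=\overline{\CC(x)}(y)$ and $\tau$ is
extended to $\Frac R$ by fixing $C$ and $p$.

Apply Lemma~\ref{lem-two} to $(\tau\omega,\tau\alpha)$. As $\tau G+G$ contains
the term $2az^j$, we must have $\tau\alpha-\alpha=df/f$ with $f\in\F^*$. Hence
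$\tau\Theta=\Theta$. By Proposition~\ref{prop-theta}, $\Theta$ is defined over
$\N$, and is therefore zero.

\emph{Step} 2: reduction to an odd exponent. The pair
$(\sigma\omega,\sigma\alpha)$ is Liouvillian, with cofactor $\ell\cdot p-k_0$.
By Step 1, the form $\alpha+\sigma\alpha-2\ell\cdot dq$ is closed. It vanishes
on $D$, so it is zero. In particular $G+\sigma G\in\F$. Since $G\notin\F$,
Lemma~\ref{lem-two} gives $\alpha+\sigma\alpha=df/f$ with $f\in\F^*$.

Replace $\omega$ by $\omega/\sqrt f$ and $G$ by $(G-\sigma G)/2$. We now have,
over $L(z)$,
\begin{equation}\label{eq-odd}
d\omega=dG\wedge\omega,\qquad\sigma G=-G,\qquad DG=k_0\in L^*.
\end{equation}
Here $k_0\neq0$ by Proposition~\ref{prop-closed}.

\emph{Step} 3: conclusion. Since $V$ is rational, our forms are rational
differential forms on a variety over $C$, whose function field is a finite
extension of $KC$ inside $L(z)$. By Lemma~\ref{lem-exact},
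\[
\omega=dF-F\,dG+b\,dG,
\]
where $F,b\in L(z)$ and $b$ is algebraic over $C(G)$. The function field
$C(G,b)$ has genus zero, since its compositum with $L$ is a subfield of $L(z)$.
So $C(G,b)=C(g)$, and $G=A(g)$ with $A\in C(T)$.

Suppose that $\deg A\geq2$. By the Riemann-Hurwitz formula, $A$ has a critical
point that is not a pole. We place this point at $T=0$, and a pole of $A$ at
$T=\infty$. Then $g\in R_L=L[z,z^{-1}]$, because $G\in R_L$. As
$A'(g)\,Dg=k_0$ is a unit, $g$ has no zero on the conic, so it is a monomial in
$z$. It takes every nonzero value, so $A$ has no finite pole. Then $A'(g)$ is a
unit of $R_L$, which forces $A=c_0+c_1T^r$ with $r\geq2$. Thus $G=c_0+az^j$ with
$|j|\geq2$. By \eqref{eq-Dz}, $DG$ has no term of degree $0$, contrary to
\eqref{eq-odd}.

Hence $\deg A=1$, and we may take $b=\sum c_i/(G-t_i)$ as in
Lemma~\ref{lem-exact}. The equation $\omega(D)=0$ reads
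\begin{equation}\label{eq-last}
DF-k_0F=-k_0\sum_i\frac{c_i}{G-t_i}.
\end{equation}
Suppose that the sum is not empty. We find a transversal valuation at which
$k_0$ is a unit and $\ord(G-t_1)=1$. The right side of \eqref{eq-last} then has
order $-1$, which contradicts Lemma~\ref{lem-ord}(ii).

If $G-t_1$ has a zero on the conic, take the valuation at that zero. As
$D(G-t_1)=k_0$ is a unit, Lemma~\ref{lem-ord} gives $\ord(G-t_1)=1$. If it has
no zero, then it is a monomial. By \eqref{eq-Dz} and \eqref{eq-odd}, up to
symmetry,
\[
t_1=0,\qquad G=az,\qquad a_y=0,\qquad k_0=\lambda_xa+\lambda a_x.
\]
Take a transversal valuation above $z=0$. On this divisor $h=V$, and $x$ and
$V$ are algebraically independent because $V_y\neq0$. So the valuation is
trivial on $\overline{C(x)}$, which contains $a$ and $a_x$. Hence $k_0$ is a
unit and $\ord G=1$, as required.

Therefore $b=0$. Then $\omega/F=dF/F-dG$ is closed, contrary to
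Proposition~\ref{prop-closed}.\qed

\medskip
The coefficients of the polynomial first integral may involve logarithms. For
instance, the potential $V=y/x$ has the first integral $\frac12u^2+\log x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-Liouvillian first integrals}\label{sec-ex}

Let $n=2$ and $V=q_1/q_2$. The integration of this system by parabolic cylinder
functions is due to Hietarinta \cite{Hie84}. We recall it, and then show that
the conclusion of Theorem~\ref{thmB} does not hold for this potential.

\medskip
\noindent\textbf{A first integral in a Picard-Vessiot extension.}
Put $\delta:=-q_2D$ and $w:=\sqrt{q_2}$. Then $\delta p_1=1$ and
$\delta w=-wp_2/2$, and a second differentiation gives Weber's equation
\begin{equation}\label{eq-weber}
\delta^2w=\Big(\frac h2-\frac{p_1^2}4\Big)w.
\end{equation}
We have $KC(w)=C(p_1,w,\delta w)$, and these three generators are algebraically
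independent over $C$. Let $W(p_1)$ be a nonzero solution of
$W''=(h/2-p_1^2/4)W$. The Wronskian
\[
e:=W\,\delta w-W'w
\]
is an additional first integral. It lies in the Picard-Vessiot ring of an
integrable linear system over the $\Delta$-field $KC$.

\medskip
\noindent\textbf{Non-existence of polynomial first integrals.}
As $h$ is transcendental over $\CC$, the differential Galois group of
\eqref{eq-weber} over $C(p_1)$ is $\mathrm{SL}_2(C)$ \cite{Kov86}. This group
has a dense orbit on the plane of solutions. So the $D$-constants of
$C(p_1,w,\delta w)$ lie in $C$.

Let $\Phi$ be a first integral polynomial in the momenta. By \eqref{eq-rec} and
Lemma~\ref{lem-killing}(i), its coefficients lie in
$\CC[q_1,q_2^{\pm1},\log q_2]$. Write $\Phi=\sum_{j=0}^m\Psi_j(\log q_2)^j$ with
$\Psi_j\in K$ and $\Psi_m\neq0$. Then $D\Psi_m=0$, so $\Psi_m\in C$. If
$m\geq1$, the next coefficient shows that $f:=-\Psi_{m-1}/(m\Psi_m)$ satisfies
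\[
\delta f=\delta\log q_2=\frac{2\,\delta w}{w}.
\]
But $\delta$ preserves $C[p_1,w,\delta w]$ and is transversal to the divisor
$w=0$. So no derivative $\delta f$ has a simple pole along this divisor. Hence
$m=0$, and $\Phi$ is a function of $H$.

Thus Liouvillian extensions cannot be replaced by Picard-Vessiot extensions in
Theorem~\ref{thmB}. The theorem also shows that this system has no additional
Liouvillian first integral.

\medskip
\noindent\textbf{A single energy level does not suffice.}
On the level $H=\sqrt{-1}$ one may take $W=\exp(\sqrt{-1}\,p_1^2/4)$. Then $e$
is a Liouvillian first integral on that level, with an exponential factor of
the kind excluded in Section~\ref{sec-proof}. So the hypothesis of
Theorem~\ref{thmB} cannot be weakened to the existence of a Liouvillian first
integral for one value of the energy.

\end{document}
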